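\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}

\title[Eigenvalue comparison and rigidity]{Eigenvalue comparison and rigidity for holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

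\begin{document}

\begin{abstract}
Let $(M,\omega_g)$ be a complete K\"ahler $n$-fold, $n\geq2$, with holomorphic sectional curvature $\HSC\geq 2$, and let $\sigma$ be the maximum of its scalar curvature. We show that
$$\lambda_1\geq \frac{4\sigma}{\sigma-2n(n-1)}>4,$$
with equality only for $(\CP^n,\FS)$. For each $\sigma\geq 2(n+1)(n+2)$ we find the best lower bound and its unique extremal. We also prove a dimension-free Li--Yau estimate: on a compact K\"ahler manifold, the diameter and a lower bound for $\HSC$, of either sign, give a lower bound for $\lambda_1$ which is optimal up to a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

Curvature bounds the first positive eigenvalue $\lambda_1$ of the Laplacian from below in two classical ways. The theorems of Lichnerowicz (\cite{Lic58}) and Obata (\cite{Oba62}) use a positive Ricci lower bound and characterize the round sphere. On K\"ahler manifolds the constant is better (\cite{Lic58}, \cite{Fut88}):

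\begin{thm}[Lichnerowicz, Futaki]\label{LF}
A compact K\"ahler manifold with $\Ric\geq Kg$, $K>0$, has $\lambda_1\geq 2K$.
\end{thm}

\noindent The second way uses the diameter $D$ and allows a Ricci lower bound of any sign. It was opened by Li and Yau (\cite{LY80}) and made sharp by Zhong and Yang (\cite{ZY84}) and Kr\"oger (\cite{Kro92}). Let $c_K$ solve $c''+Kc=0$ with $c(0)=1$ and $c'(0)=0$. Let $\bar\lambda(K,D)$ be the first positive Neumann eigenvalue of $-c_K^{-1}(c_Kv')'$ on $[-D/2,D/2]$. The K\"ahler version in \cite{LW20} assumes lower bounds for both the holomorphic sectional curvature and the orthogonal Ricci curvature $\Ric^\perp$. One case of it reads:

\begin{thm}[Li--Wang]\label{LW}
A compact K\"ahler manifold of diameter $D$ with $\HSC\geq K$ and $\Ric^\perp\geq 0$ has $\lambda_1\geq\bar\lambda(K,D)$.
\end{thm}

A lower bound for $\HSC$ alone does not bound the Ricci curvature from below. Still, a complete K\"ahler manifold with $\HSC\geq K>0$ is compact and simply connected, and $D\leq\pi/\sqrt K$ (\cite{Tsu57}). Wang and Yang (\cite{WY25}) discovered that, in complex dimension $n$, the condition $\HSC\geq2$ forces
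$$\lambda_1\geq\frac{320(n-1)+576}{81(n-1)+144};$$
see \cite{Yan26} for an extension to Gauduchon surfaces. They conjectured that the best constant is $4$, and this was recently proved in \cite{FWY26}.

\begin{thm}[Fan--Wang--Yang]\label{FWY}
A compact K\"ahler manifold with $\HSC\geq2$ has $\lambda_1\geq4$, with equality only for $(\CP^1,\FS)$.
\end{thm}

\noindent Here $\FS$ is normalized by $\HSC\equiv2$. When $n\geq2$, the value $4$ is approached by collapsing products but is never attained.\\

Our main theorem improves this bound for every manifold of dimension $n\geq2$, and has equality cases in every dimension. Write $\scal$ for the Riemannian scalar curvature. By Berger's formula, it is $n(n+1)$ times the average of $\HSC$ over directions, so $\HSC\geq2$ gives $\scal\geq2n(n+1)$. The comparison spaces are $(\CP^n,\FS)$ and
$$P_r=\Big(\CP^1,\frac{\FS}{1+r}\Big)\times\Big(\CP^{n-1},\frac{r\,\FS}{1+r}\Big),\qquad 0<r\leq r_n:=n-\sqrt{\frac{n(n+1)}2}.$$
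The space $P_r$ has $\min\HSC=2$, $\lambda_1=4(1+r)$ and constant scalar curvature
$$\sigma_r=2(1+r)\Big(2+\frac{n(n-1)}r\Big).$$
As $r$ decreases from $r_n$ to $0$, $\sigma_r$ increases from $2(n+1)(n+2)$ to $\infty$.

\begin{thm}\label{main}
Let $(M,\omega_g)$ be a complete K\"ahler manifold of complex dimension $n\geq2$ with $\HSC\geq2$, and put $\sigma=\max_M\scal$.
\begin{enumerate}
\item One has
\begin{equation}\label{mainineq}
\lambda_1\geq\frac{4\sigma}{\sigma-2n(n-1)}.
\end{equation}
Equality holds if and only if $(M,\omega_g)$ is holomorphically isometric to $(\CP^n,\FS)$.
\item If $0<r\leq r_n$ and $\sigma\leq\sigma_r$, then $\lambda_1\geq4(1+r)$. Equality holds if and only if $(M,\omega_g)$ is holomorphically isometric to $P_r$.
\end{enumerate}
\end{thm}

\noindent Thus part (2) is the best possible estimate for each $\sigma\geq2(n+1)(n+2)$. For a real tangent vector $X\neq0$, let $H(X)$ be the sectional curvature of the plane spanned by $X$ and $JX$, and set
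$$\Ric^\perp(X)=\frac{\Ric(X,X)}{|X|^2}-H(X),\qquad \cC_\eta(X)=H(X)+(1-\eta)\Ric^\perp(X).$$
The quantity $\cC_\eta$ is a mixed curvature in the sense of \cite{CLT22}. We derive Theorem \ref{main} from the following interpolation between Theorem \ref{LF} ($\eta=0$) and Theorem \ref{FWY} ($\eta=1$).

\begin{thm}\label{mixed}
Let $(M,\omega_g)$ be a compact K\"ahler manifold with $\cC_\eta\geq K>0$ for some $\eta\in[0,1]$. Then $\lambda_1\geq2K$. If equality holds, every real first eigenfunction $f$ satisfies $\cC_\eta(\nabla f)=K$ wherever $\nabla f\neq0$.
\end{thm}

\noindent At the cost of a universal factor, the gain over $4$ can be read off from the K\"ahler class. The mean scalar curvature is $\bar\sigma=4\pi n\,c_1(M)\cdot[\omega_g]^{n-1}/[\omega_g]^n$.

\begin{thm}\label{class}
There is a universal constant $c>0$ such that every complete K\"ahler manifold of complex dimension $n\geq2$ with $\HSC\geq2$ satisfies
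$$\lambda_1\geq4+c\,\frac{n(n-1)}{\bar\sigma}.$$
\end{thm}

\noindent Our last result covers all lower bounds for $\HSC$. Up to a universal factor, it removes the hypothesis on $\Ric^\perp$ from Theorem \ref{LW}. Its proof uses complex Monge--Amp\`ere equations in place of a Bochner formula.

\begin{thm}\label{diam}
Let $(M,\omega_g)$ be a compact K\"ahler manifold of any dimension, with diameter $D$ and $\HSC\geq K$ for some $K\in\R$. Then
$$\lambda_1\geq\frac1{17\,Q(K,D)}\geq\frac{\bar\lambda(K,D)}{51},\qquad\text{where}\quad Q(K,D)=\int_0^{D/2}\!\!\int_s^{D/2}\frac{c_K(t)}{c_K(s)}\,dt\,ds.$$
In particular, if $\HSC\geq-k^2$ with $k\geq0$, then
\begin{equation}\label{explicit}
\lambda_1\geq\frac{8}{17D^2}\,e^{-kD/2}.
\end{equation}
\end{thm}

\noindent The exponent in \eqref{explicit} does not contain $n$. For comparison, on ball quotients with $\HSC\equiv-k^2$ the bound of \cite{LW20} decays like $e^{-nkD/2}$.

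\begin{example}
On $P_r$ one has $\lambda_1-4\sim8n(n-1)/\bar\sigma$ as $r\to0$, so only the constant in Theorem \ref{class} can be improved. Next, close the bands $ds^2+\eps^2c_K(s)^2d\theta^2$, $|s|\leq D/2$, with small caps. This gives surfaces with curvature at least $K$, whose diameter tends to $D$ and whose $\lambda_1$ tends to $\bar\lambda(K,D)$ as $\eps\to0$ (cf.\ \cite[Section 5]{AC13}). Their products with a very small $\CP^{n-1}$ show that, in every dimension, no bound larger than $\bar\lambda(K,D)$ is possible in Theorem \ref{diam}.
\end{example}

\noindent We do not know the best bound in Theorem \ref{main} when $2n(n+1)<\sigma<2(n+1)(n+2)$, nor whether \eqref{mainineq} holds with $\bar\sigma$ in place of $\sigma$. We have also not been able to remove the factor $51$. Since $\bar\lambda(2,\pi/\sqrt2)=4$, the following would contain the estimates of both Theorem \ref{LW} and Theorem \ref{FWY}.

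\begin{conjecture}
A compact K\"ahler manifold of diameter $D$ with $\HSC\geq K$ satisfies $\lambda_1\geq\bar\lambda(K,D)$.
\end{conjecture}

\section{Proof of the main theorem}\label{sec2}

Manifolds are connected and without boundary. Integrals and $L^2$ norms $\|\cdot\|$ are taken with respect to the volume measure $\mu$, normalized to have total mass $1$. We write $\Delta=\Div\nabla$.

Let $Z$ be a nowhere vanishing real vector field on a K\"ahler manifold, such that $S=\nabla Z$ is symmetric. Put
$$q=|Z|,\qquad N=Z/q,\qquad T=JN,\qquad \Sigma=S/q,\qquad \mathcal H=\{N,T\}^\perp.$$
Define functions $\nu,\alpha,\kappa$ and sections $A,B$ of $\mathcal H$ by
$$\Sigma N=\nu N+\alpha T+A,\qquad \Sigma T=\alpha N+\kappa T+JB.$$
Write the $\mathcal H$-block of $\Sigma$ as $\Sigma'+\Sigma''$, where $\Sigma'$ commutes and $\Sigma''$ anticommutes with $J$. Let $\ell$ be the trace of this block, and set
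$$U_1=\kappa N-\alpha T,\qquad U_2=\ell N-A.$$
Since $\nabla q=q\Sigma N$, for every vector field $U$ and every $p\in\R$ we have
\begin{equation}\label{product}
\Div(q^pU)=q^p\big(\Div U+p\la\Sigma N,U\ra\big).
\end{equation}
For $U=U_1,U_2,B$, the product $\la\Sigma N,U\ra$ equals $\kappa\nu-\alpha^2$, $\ell\nu-|A|^2$, $\la A,B\ra$ respectively.

We need two pointwise computations. In the first, formula \eqref{d1} and the difference of \eqref{d2} and \eqref{d3} are \cite[Lemma 2.1]{FWY26} in our notation.

\begin{lemma}\label{divergences}
The following identities hold:
\begin{align}
\Div U_1&=-H(N)+\kappa\ell+3\la A,B\ra-|B|^2,\label{d1}\\
\Div U_2&=-\Ric^\perp(N)+\kappa\ell+\ell^2-3\la A,B\ra-|B|^2-|\Sigma'|^2-|\Sigma''|^2,\label{d2}\\
\Div B&=-\Ric^\perp(N)-\kappa\ell-\la A,B\ra+|B|^2+|\Sigma'|^2-|\Sigma''|^2.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
We have $\Div JZ=0$, $[Z,JZ]=JSZ-SJZ$ and
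$$q^4U_1=\la\nabla_{JZ}Z,JZ\ra Z-\la\nabla_ZZ,JZ\ra JZ.$$
Therefore
\begin{align*}
\Div(q^4U_1)&=\la SJZ,JZ\ra\tr S+\la[\nabla_Z,\nabla_{JZ}]Z,JZ\ra+2\la JSZ,SJZ\ra\\
&=\la SJZ,JZ\ra\tr S-q^4H(N)+3\la JSZ,SJZ\ra-|SJZ|^2\\
&=q^4\big(-H(N)+4\kappa\nu-4\alpha^2+\kappa\ell+3\la A,B\ra-|B|^2\big),
\end{align*}
and \eqref{product} gives \eqref{d1}. Next, apply the formula
$$\Div\big((\Div V)V-\nabla_VV\big)=(\Div V)^2-\tr\big((\nabla V)^2\big)-\Ric(V,V)$$
to $V=Z$ and to $V=JZ$. The vector fields on the left are $q^2(U_1+U_2)$ and $q^2(U_1+B)$. Moreover $\tr\Sigma=\nu+\kappa+\ell$ and
\begin{align*}
\tr(\Sigma^2)&=\nu^2+\kappa^2+2\alpha^2+2|A|^2+2|B|^2+|\Sigma'|^2+|\Sigma''|^2,\\
-\tr(J\Sigma J\Sigma)&=2\kappa\nu-2\alpha^2+4\la A,B\ra+|\Sigma'|^2-|\Sigma''|^2.
\end{align*}
Using \eqref{product} again, we get
\begin{align*}
\Div(U_1+U_2)&=2\kappa\ell+\ell^2-2|B|^2-|\Sigma'|^2-|\Sigma''|^2-\Ric(N,N),\\
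\Div(U_1+B)&=2\la A,B\ra+|\Sigma'|^2-|\Sigma''|^2-\Ric(N,N).
\end{align*}
Subtracting \eqref{d1} from each gives \eqref{d2} and \eqref{d3}.
\end{proof}

In the second computation, the power of $q$ must be adapted to $\eta$ for the remainder to have a sign.

\begin{lemma}\label{bochner}
Let $\eta\in[0,1]$, $k=1+2\eta$, $Y=q^{2\eta}Z$, $F=|Y|=q^k$ and $\xi=k\nu-\kappa$. With $U=2U_1+(1-\frac\eta2)U_2+(1-\frac{3\eta}2)B$, one has
\begin{equation}\label{key}
(\Div Y)^2-\Div(F^2U)=F^2\big(2\cC_\eta(N)+\cR_\eta\big),
\end{equation}
where
\begin{align*}
\cR_\eta={}&\Big(1-\frac\eta2\Big)\xi^2+\frac\eta2(\xi+\ell)^2+4k\alpha^2+\eta|\Sigma'|^2+2(1-\eta)|\Sigma''|^2\\
&+k(2-\eta)|A|^2-2(2+2\eta-3\eta^2)\la A,B\ra+(2+\eta)|B|^2\ \geq\ 0.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{divergences} and \eqref{product} with $p=2k$,
\begin{align*}
F^{-2}\Div(F^2U)={}&-2\cC_\eta(N)+4k\nu\kappa+(2-\eta)k\nu\ell+(2+\eta)\kappa\ell+\Big(1-\frac\eta2\Big)\ell^2\\
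&-4k\alpha^2-\eta|\Sigma'|^2-2(1-\eta)|\Sigma''|^2\\
&-k(2-\eta)|A|^2+2(2+2\eta-3\eta^2)\la A,B\ra-(2+\eta)|B|^2.
\end{align*}
Subtracting this from $F^{-2}(\Div Y)^2=(k\nu+\kappa+\ell)^2$ gives \eqref{key}. The quadratic form in $A,B$ that appears in $\cR_\eta$ is nonnegative, because
$$k(2-\eta)(2+\eta)-(2+2\eta-3\eta^2)^2=\eta^2(7+10\eta-9\eta^2)\geq0$$
for $0\leq\eta\leq1$. The remaining terms are clearly nonnegative.
\end{proof}

To pass from \eqref{key} to the eigenvalue we follow the scheme of \cite{FWY26}, which treats $\eta=1$. It prescribes the divergence of a nonlinear gradient field, and regularizes by a product with a torus.

\begin{proof}[Proof of Theorem \ref{mixed}]
Let $f$ be a real first eigenfunction with $\|\nabla f\|=1$, so that $\|\Delta f\|^2=\lambda_1$. For $0<\eps\leq\frac12$, minimize the coercive, strictly convex functional
$$u\longmapsto\int_M\Big(\frac{(|\nabla u|^2+\eps^2)^{1+\eta}}{2+2\eta}+u\,\Delta f\Big)$$
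over the functions of mean zero in $W^{1,2+2\eta}(M)$. The minimizer solves
$$\Div X=\Delta f,\qquad X:=(|\nabla u|^2+\eps^2)^\eta\,\nabla u.$$
It has H\"older continuous gradient by \cite{Tol84}. The equation is then uniformly elliptic, so $u$ is smooth by Schauder theory. Since $\int_M\la X,\nabla f\ra=1$,
\begin{equation}\label{pyth}
\|X\|^2=1+\|X-\nabla f\|^2.
\end{equation}

Let $E$ be a flat elliptic curve with a parallel unit vector field $e$. On $M\times E$ take $Z=\nabla u+\eps e$. This field vanishes nowhere, $\nabla Z$ is symmetric, and all scalar quantities attached to $Z$ are functions on $M$. We have $Y=X+Y_E$ with $Y_E=\eps q^{2\eta}e$, and $\Div Y=\Delta f$. From $q^{2\eta}\leq1+F\leq 1+|X|+|Y_E|$ we get
\begin{equation}\label{YE}
|Y_E|\leq2\eps(1+|X|).
\end{equation}
Because $E$ is flat,
\begin{equation}\label{flat}
F^2\Ric(N,N)=\Ric(X,X),\qquad F^2H(N)=H(X)\,|X|^4/F^2.
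\end{equation}
Here and below, curvature terms carrying a factor $|X|^2$ are zero where $X=0$. Note that $0\leq|X|^2-|X|^4/F^2\leq|Y_E|^2$. Integrating \eqref{key} therefore yields
$$2\int_M|X|^2\cC_\eta(X)+\int_MF^2\cR_\eta\leq\lambda_1+C\eps^2(1+\|X\|^2),$$
with $C$ independent of $\eps$. As $\cC_\eta\geq K>0$, the norm $\|X\|$ stays bounded when $\eps\to0$. By \eqref{pyth},
\begin{equation}\label{deficit}
2\int_M|X|^2\big(\cC_\eta(X)-K\big)+2K\|X-\nabla f\|^2+\int_MF^2\cR_\eta\leq\lambda_1-2K+O(\eps^2).
\end{equation}
The left side is nonnegative, so $\lambda_1\geq2K$.

If $\lambda_1=2K$, then $X\to\nabla f$ almost everywhere along a sequence $\eps\to0$. The function $V\mapsto|V|^2(\cC_\eta(V)-K)$ is continuous and nonnegative on $TM$. By \eqref{deficit} and Fatou's lemma, it vanishes on $\nabla f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold is compact and simply connected by \cite{Tsu57}. Put $m=n(n-1)$. We claim that for every tangent vector $X\neq0$ and every $r>0$,
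\begin{equation}\label{claim}
(m-2r^2)H(X)+4r(n-r)\Ric^\perp(X)+r^2\scal\geq2m(1+r)^2.
\end{equation}
We claim also that equality holds exactly when $\HSC=2$ on the cone
\begin{equation}\label{cone}
\{w\in T^{1,0}M\setminus 0:\ h(w)=0\},\qquad h(w)=|w|^2-(1+r)|\la w,v\ra|^2,
\end{equation}
where $v=X^{1,0}/|X^{1,0}|$. We grant this for the moment.

\emph{The estimates.} The number $r_n$ is the smaller root of $2r^2-4nr+m$. Hence for $0<r\leq r_n$ we have $0<4r(n-r)\leq m-2r^2$. Define $\eta\in[0,1)$ by $1-\eta=4r(n-r)/(m-2r^2)$. Then \eqref{claim} and Theorem \ref{mixed} give
\begin{equation}\label{Lr}
2\cC_\eta\geq L_r(\sigma)\quad\text{and}\quad\lambda_1\geq L_r(\sigma),\qquad L_r(s):=\frac{4m(1+r)^2-2r^2s}{m-2r^2}.
\end{equation}
The second inequality is trivial if $L_r(\sigma)\leq0$. The affine function $L_r$ is decreasing and $L_r(\sigma_r)=4(1+r)$. This proves the estimate in (2).

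The right side of \eqref{mainineq} is $G(\sigma)$, where $G(s)=4+8m/(s-2m)$ is convex for $s>2m$. Since $\sigma_r-2m=4(1+r)+2m/r>2m/r$,
\begin{equation}\label{strict}
G(\sigma_r)<4(1+r)=L_r(\sigma_r).
\end{equation}
If $\sigma\geq\sigma_{r_n}$, then $\sigma=\sigma_r$ for some $r\leq r_n$, and so $\lambda_1>G(\sigma)$.

For the remaining range take $r=r_n$, so that $\eta=0$. On $(\CP^n,\FS)$ equality holds in \eqref{claim} and $\cC_0=n+1$. Thus $L_{r_n}$ and $G$ both take the value $2(n+1)$ at $s=2n(n+1)$. By \eqref{strict} and convexity, $L_{r_n}>G$ on $(2n(n+1),\sigma_{r_n}]$. This proves \eqref{mainineq}, and shows that it is strict unless $\sigma=2n(n+1)$.

\emph{Equality in (1).} If $\sigma=2n(n+1)$, Berger's formula gives $\HSC\equiv2$, so $M$ is $(\CP^n,\FS)$. Conversely, this space has $\lambda_1=2(n+1)=G(\sigma)$.

\emph{Equality in (2).} Suppose that $\sigma\leq\sigma_r$ and $\lambda_1=4(1+r)$. Let $f$ be a real first eigenfunction and fix a point where $\nabla f\neq0$. Theorem \ref{mixed} with $K=2(1+r)$ gives $2\cC_\eta(\nabla f)=L_r(\sigma_r)$. Hence $\scal=\sigma_r$ at this point, and equality holds in \eqref{claim} for $X=\nabla f$.

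The nonnegative real quartic $R(w,\bar w,w,\bar w)-2|w|^4$ therefore vanishes on the cone \eqref{cone}. As $h$ is a nondegenerate indefinite real quadratic form, the quartic equals $hh_1$ for a quadratic form $h_1$. Since $hh_1\geq0$ and $h$ changes sign across the cone, $h_1$ also vanishes on the cone. Thus
$$R(w,\bar w,w,\bar w)=2|w|^4+\gamma\,h(w)^2$$
for a number $\gamma$, which is determined by $\scal=\sigma_r$ through Berger's formula. The same reasoning applies to $P_r$. So the curvature tensor at our point is unitarily equivalent to that of $P_r$. The set $\{\nabla f\neq0\}$ is dense by unique continuation, so this holds at every point.

In particular, the Ricci tensor has the constant positive eigenvalues $2(1+r)$ and $n(1+r)/r$. They are distinct because $r_n<n/2$. By \cite{ADM01}, a compact K\"ahler manifold whose Ricci tensor has two distinct constant nonnegative eigenvalues is locally the product of two K\"ahler--Einstein manifolds. Since $M$ is simply connected, the product is global. Its factors have dimensions $1$ and $n-1$, and constant holomorphic sectional curvatures $2(1+r)$ and $2(1+r)/r$. Hence $M$ is $P_r$.

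\emph{Proof of the claim.} This is Berger's averaging, carried out at a fixed angle from $v$. Complete $v$ to a unitary basis $v,e_2,\dots,e_n$, and put $s^\perp=\sum_{i,j\geq2}R(e_i,\bar e_i,e_j,\bar e_j)$. Then
$$\scal=2\big(H(X)+2\Ric^\perp(X)+s^\perp\big).$$
Average $R(w,\bar w,w,\bar w)\geq2|w|^4$ over $w=v+\sqrt r\,e$, with $e$ in the unit sphere of $v^\perp$. The result is
$$H(X)+\frac{4r}{n-1}\Ric^\perp(X)+\frac{2r^2}{m}s^\perp\geq2(1+r)^2.$$
Eliminating $s^\perp$ gives \eqref{claim}. Equality means that $\HSC=2$ on all these vectors $w$, and their nonzero complex multiples form the cone \eqref{cone}.
\end{proof}

\section{An estimate depending only on the K\"ahler class}

To replace $\sigma$ by $\bar\sigma$, we integrate \eqref{claim} against a bounded weight. The remainder $\cR_1$ controls the error caused by the truncation.

\begin{proof}[Proof of Theorem \ref{class}]
Write $\lambda_1=4+\delta$ and $m=n(n-1)$. By Theorem \ref{main}, $\delta>0$. We show that $\delta\geq m/(4\bar\sigma)$ whenever $\delta\leq\delta_0$, where $\delta_0$ is a small universal constant. Since $m/\bar\sigma<1/2$, the theorem then follows with $c=\min\{1/4,2\delta_0\}$. All constants implied by $O(\sqrt\delta)$ below are universal.

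Use the construction in the proof of Theorem \ref{mixed} with $\eta=1$ and $K=2$. By \eqref{pyth}, \eqref{YE} and \eqref{deficit}, we can fix $\eps$ so small that
\begin{equation}\label{small}
\int_M|X|^2(H(X)-2)\leq\delta,\quad\int_MF^2\cR_1\leq2\delta,\quad\|Y_E\|^2\leq\delta,\quad1\leq\|F\|^2\leq1+2\delta.
\end{equation}
Now
$$\cR_1\geq\tfrac12\xi^2+\tfrac12(\xi+\ell)^2+12\alpha^2+2|A|^2+2|B|^2,$$
so the $L^2$ norms of $F\xi$, $F\ell$, $F\alpha$, $FA$ and $FB$ are $O(\sqrt\delta)$. From $\Delta f=F(3\nu+\kappa+\ell)$ and $\xi=3\nu-\kappa$, both $3F\nu$ and $F\kappa$ are within $O(\sqrt\delta)$ of $\frac12\Delta f$ in $L^2$. As $\nabla F=3F(\nu N+\alpha T+A)$ and $\|\Delta f\|^2=4+\delta$,
\begin{equation}\label{gradF}
\|\nabla F\|=1+O(\sqrt\delta),\qquad\|F\kappa\|=1+O(\sqrt\delta).
\end{equation}

Set $\Phi=F^2/(1+F^2)$ and $\rho=|X|^2/(1+F^2)$. By the Cauchy--Schwarz inequality and the Poincar\'e inequality on $M$,
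$$(2+2\delta)\int_M\Phi\geq\Big(\int_MF\Big)^2\geq\|F\|^2-\frac14\|\nabla F\|^2\geq\frac34-O(\sqrt\delta).$$
Since $\Phi-\rho\leq|Y_E|^2$, we get $\int_M\rho\geq1/3$ if $\delta_0$ is small.

By \eqref{flat} and $H(X)>0$, we have $\rho\Ric^\perp(X)\leq\Phi\Ric^\perp(N)$. Multiply \eqref{d2} by $\Phi$ and integrate by parts. Using $\Phi\leq F^2$, $|\nabla\Phi|\leq2F|\nabla F|$ and \eqref{gradF}, we find
$$\int_M\rho\Ric^\perp(X)\leq\int_M\Big(2F|\nabla F|\big(|\ell|+|A|\big)+F^2\big(|\kappa\ell|+\ell^2+3|A||B|\big)\Big)=O(\sqrt\delta).$$
So $\int_M\rho\Ric^\perp(X)\leq\frac14\int_M\rho$ if $\delta_0$ is small.

For $0<r\leq1$, inequality \eqref{claim} implies
$$H(X)-2+\frac{4r(n-r)}m\Ric^\perp(X)+\frac{r^2}m\scal\geq4r,$$
and the coefficient of $\Ric^\perp(X)$ lies in $[0,4r]$. Multiply by $\rho\leq\min\{1,|X|^2\}$ and integrate. Since $\scal>0$, \eqref{small} gives
$$\delta+\frac{r^2\bar\sigma}m\geq3r\int_M\rho\geq r.$$
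The choice $r=m/(2\bar\sigma)$ yields $\delta\geq m/(4\bar\sigma)$.
\end{proof}

\section{A Li--Yau estimate for holomorphic sectional curvature}

In this section $(M,\omega)$ is a compact K\"ahler manifold of diameter $D$ with $\HSC\geq K$, and $Q=Q(K,D)$. We write $dd^c=2\sqrt{-1}\,\partial\bar\partial$, so that
$$dd^c\psi(e,Je)=\nabla^2\psi(e,e)+\nabla^2\psi(Je,Je),\qquad\tr_\omega dd^c\psi=\Delta\psi.$$
Curvature enters only through the first lemma. It applies the two-point maximum principle of \cite{AC13} and \cite{LW20} along a single complex line. That $\HSC$ suffices to control plurisubharmonic functions is the principle behind Liu's three circle theorem (\cite{Liu13}).

\begin{lemma}\label{twopoint}
Let $a>0$, and let $\psi_\pm$ be smooth functions with $dd^c\psi_\pm\geq-a\omega$ and $\psi_++\psi_-\leq0$. Then $\max\psi_++\max\psi_-\leq2aQ$.
\end{lemma}

\begin{proof}
We have $KD^2\leq\pi^2$, and $Q$ is continuous on this range. After lowering $K$ slightly, we may thus assume $KD^2<\pi^2$. Choose $R>D/2$ with $c_K>0$ on $[0,R]$, and put
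\begin{equation}\label{v}
v(s)=\int_0^s\!\!\int_\tau^R\frac{c_K(t)}{c_K(\tau)}\,dt\,d\tau.
\end{equation}
Then $v$ is increasing on $[0,R]$, $v(0)=0$ and $v''+(c_K'/c_K)v'=-1$. Fix $b>a$. It suffices to show that
$$W(x,y)=\psi_+(x)+\psi_-(y)-2b\,v\big(d(x,y)/2\big)\leq0$$
on $M\times M$, since we can then let $b\to a$ and $R\to D/2$.

Suppose that $W$ has a positive maximum at $(x,y)$. Then $x\neq y$. Let $\gamma:[-l,l]\to M$ be a unit speed minimizing geodesic from $y$ to $x$, and put $e=\gamma'$. Consider any variation of $\gamma$, with endpoints $y_\tau,x_\tau$ and length $L(\tau)$. As $v$ is increasing, the function $\psi_+(x_\tau)+\psi_-(y_\tau)-2b\,v(L(\tau)/2)$ has a local maximum at $\tau=0$. Prolonging $\gamma$ by $\tau$ at both ends gives
$$\nabla^2\psi_+(e,e)|_x+\nabla^2\psi_-(e,e)|_y\leq2b\,v''(l).$$
Next use the variation $\exp_{\gamma(s)}(\tau\zeta(s)Je)$ with $\zeta=c_K/c_K(l)$. The field $Je$ is parallel and normal to $\gamma$, so $L'(0)=0$ and
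$$L''(0)=\int_{-l}^l\big(\zeta'^2-H(e)\zeta^2\big)ds\leq\frac{2c_K'(l)}{c_K(l)}.$$
Hence
$$\nabla^2\psi_+(Je,Je)|_x+\nabla^2\psi_-(Je,Je)|_y\leq2b\,\frac{c_K'(l)}{c_K(l)}\,v'(l).$$
Adding the two inequalities gives $-2a\leq-2b$, a contradiction.
\end{proof}

The second lemma produces such functions from information on the Laplacian alone. It uses Berman's approximation of envelopes by Monge--Amp\`ere equations (\cite{Ber19}). Auxiliary Monge--Amp\`ere equations were used earlier to estimate Green's functions in \cite{GPS22}.

\begin{lemma}\label{MA}
Let $u\in C^\infty(M,\R)$, $a>0$ and $s\in\R$, and suppose that $\int_{\{u\leq s\}}e^{\Delta u/a}<1$. Then there is a smooth function $\psi\leq u$ with $dd^c\psi\geq-a\omega$ and $\max\psi>s$.
\end{lemma}

\begin{proof}
By the theorem of Aubin and Yau (\cite{Aub78}, \cite{Yau78}), for each $\beta>0$ there is a smooth function $\psi_\beta$ with
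$$(\omega+a^{-1}dd^c\psi_\beta)^n=e^{\Delta u/a+\beta(\psi_\beta-u)}\,\omega^n,\qquad\omega+a^{-1}dd^c\psi_\beta>0.$$
Applying $\log(1+t)\leq t$ to the eigenvalues of $a^{-1}dd^c\psi_\beta$, we get $\Delta(\psi_\beta-u)\geq a\beta(\psi_\beta-u)$. Hence $\psi_\beta\leq u$ by the maximum principle. If also $\psi_\beta\leq s$ for every $\beta$, then integrating the equation gives
$$1\leq\int_Me^{\Delta u/a-\beta(u-s)_+}.$$
As $\beta\to\infty$, the right side tends to $\int_{\{u\leq s\}}e^{\Delta u/a}<1$, which is impossible.
\end{proof}

Together, the two lemmas bound capacities from below.

\begin{lemma}\label{capacity}
Let $\Omega_0,\Omega_1\subset M$ be open, and let $\varphi$ be a Lipschitz function equal to $0$ on $\Omega_0$ and to $1$ on $\Omega_1$. With $C_0=e+e^{-1}-1$, one has
$$\min\{\mu(\Omega_0),\mu(\Omega_1)\}\leq2C_0Q\,\|\nabla\varphi\|^2.$$
\end{lemma}

\begin{proof}
Suppose not. Then we can choose $a,\eps>0$ and smooth functions $\chi_i:M\to[0,1]$ supported in $\Omega_i$ such that
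\begin{equation}\label{choice}
2aQ<1-2\eps,\qquad\int_M\chi_i>\frac{C_0}a\|\nabla\varphi\|^2\quad(i=0,1).
\end{equation}
Let $\theta:\R\to[0,1]$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[\eps,\infty)$. Consider the equation
$$\Delta u=a(p_0-p_1),\qquad p_0=\chi_0\,\theta(u),\quad p_1=\chi_1\,\theta(1-u).$$
The constant $0$ is a subsolution and the constant $1$ is a supersolution, so there is a smooth solution with $0\leq u\leq1$. Put $j=\int_Mp_0=\int_Mp_1$. Testing the equation with $\varphi$ and with $u$ gives $\int_M\la\nabla u,\nabla\varphi\ra=aj$ and $\|\nabla u\|^2\leq aj$. By the Cauchy--Schwarz inequality, $aj\leq\|\nabla\varphi\|^2$.

The functions $p_0,p_1$ take values in $[0,1]$ and have disjoint supports. By convexity,
$$e^{p_0-p_1}\leq1+(e-1)p_0-(1-e^{-1})p_1.$$
On $\{u\leq1-\eps\}$ we have $p_1=\chi_1$. There the right side equals $1-\chi_1+(e-1)p_0+e^{-1}p_1$, and this function is nonnegative on all of $M$. By \eqref{choice},
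$$\int_{\{u\leq1-\eps\}}e^{\Delta u/a}\leq1-\int_M\chi_1+C_0j<1.$$
Exchanging the indices $0$ and $1$ gives $\int_{\{-u\leq-\eps\}}e^{-\Delta u/a}<1$ in the same way. Lemma \ref{MA} now provides $\psi_+\leq u$ and $\psi_-\leq-u$ with $dd^c\psi_\pm\geq-a\omega$, $\max\psi_+>1-\eps$ and $\max\psi_->-\eps$. By Lemma \ref{twopoint}, $1-2\eps<2aQ$. This contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diam}]
We use Maz'ya's passage from capacities to eigenvalues (\cite{Maz11}). Let $f$ be a real first eigenfunction, with its sign chosen so that $\mu\{f>0\}\leq\mu\{f<0\}$. For $t>0$, apply Lemma \ref{capacity} to $\Omega_0=\{f<0\}$, $\Omega_1=\{f>t\}$ and $\varphi=\min\{f_+^2/t^2,1\}$. This gives
$$\mu\{f>t\}\leq\frac{8C_0Q}{t^4}\int_{\{0<f<t\}}f^2|\nabla f|^2.$$
Multiply by $2t$ and integrate over $t\in(0,\infty)$. By Fubini's theorem,
$$\int_Mf_+^2\leq8C_0Q\int_{\{f>0\}}|\nabla f|^2=8C_0Q\,\lambda_1\int_Mf_+^2.$$
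Since $8C_0<17$, we obtain $\lambda_1\geq1/(17Q)$. When $K=-k^2$, the integrand defining $Q$ is at most $e^{kD/2}$. So $Q\leq D^2e^{kD/2}/8$, and \eqref{explicit} follows.

It remains to show that $\bar\lambda(K,D)\leq3/Q$. Let $v$ be given by \eqref{v} with $R=D/2$, so that $v(R)=Q$. This function is concave. For $K\leq0$ this is clear from its equation, and for $K>0$ one computes
$$v''(s)=\frac{\sin(\sqrt Ks)\sin(\sqrt KR)-1}{\cos^2(\sqrt Ks)}\leq0.$$
Thus $v(s)\geq Qs/R$. The density $c_K$ on $[0,R]$ is nondecreasing or concave, so its barycenter is at least $R/3$. Use the odd extension of $v$ as a test function. With all integrals taken over $[0,R]$, we get
$$\bar\lambda(K,D)\leq\frac{\int v'^2c_K}{\int v^2c_K}=\frac{\int v\,c_K}{\int v^2c_K}\leq\frac{\int c_K}{\int v\,c_K}\leq\frac3Q,$$
where the middle inequality is the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
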